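# Four-terminal resistances in networks of metallic wires: second order weak localisation and geometric correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the four-terminal resistances of an arbitrary network of diffusive wires, starting from an exact decomposition of the conductance matrix. We first obtain the weak localisation (WL) correction at second order in the inverse number of channels, for any magnetic field and with dephasing described by voltage probes. We then show that the accepted formula for the resistance correlations misses a term of leading order when the network has loops. The weight of a loop in this term is the area it encloses in the plane of two classical potentials. In a three-terminal ring the term reverses the sign of a correlator, which we confirm by an independent calculation. In a four-terminal ring of perimeter $L\gg L_\varphi$ at low temperature, it exceeds the known contributions to the Aharonov–Bohm harmonics by a factor $(L/4L_\varphi)^2$.

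## 1. Introduction

Kirchhoff's rules give every resistance of a classical network in terms of the resistances of its wires. Phase coherence spoils this locality, and the result of a measurement then depends on the whole circuit, including the voltage probes. Following Büttiker [1], one considers the four-terminal resistance

$$
\mathcal R\equiv\mathcal R_{\alpha\beta,\mu\nu}=(V_\mu-V_\nu)/I ,
$$

where the current $I$ enters at contact $\alpha$ and leaves at $\beta$, all other contacts being left floating. We measure resistances in units of $h/(2_se^2)$. A wire of length $l$ then has classical resistance $l/\xi$, where $\xi$ is the localisation length.

The most general results for networks are those of Texier and Montambaux [2,3]. They found the first quantum correction to the mean resistance,

$$
\Delta_1\mathcal R=\frac2\xi\sum_i\frac{\partial\mathcal R^{\rm class}}{\partial l_i}\int_{(i)}\mathrm dx\,P_c(x,x), \tag{1}
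$$

where $i$ runs over the wires and $P_c$ is the Cooperon. They also expressed the correlator of two resistances as four integrals of the Cooperon and the Diffuson $P_d$, with weights of the same kind.

This article improves both results. First, we obtain the next term of the mean resistance for any network. In the absence of loops it reads

$$
\Delta_2\mathcal R=\frac1{\xi^2}\sum_i\frac{\partial\mathcal R^{\rm class}}{\partial l_i}\int_{(i)}\mathrm dx\,w(x), \tag{2}
$$

$$
w(x)=\frac83P_d(x,x)^2+4P_c(x,x)^2+2\sum_k(m_k-2)\,|P_c(x,k)|^2 , \tag{3}
$$

where $m_k$ wires meet at the internal vertex $k$. The general expression is Eq. (12). In a strong field Eq. (1) vanishes, and $\Delta_2\mathcal R$ is the leading correction.

Second, we show that the correlator of Ref. [3] must be completed by a geometric term, which at zero temperature is

$$
\langle\delta\mathcal R\,\delta\tilde{\mathcal R}\rangle^{\rm geom}
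=2\sum_{\lambda,\lambda'}\mathcal A_\lambda\,\tilde{\mathcal A}_{\lambda'}\,\big(H^d_{\lambda\lambda'}-H^c_{\lambda\lambda'}\big). \tag{4}
$$

Here $\lambda$ labels the independent loops and $\mathcal A_\lambda$ is a classical area. The matrices $H^{d,c}$ are second flux derivatives of the logarithm of the spectral determinant. This term has the same order in $1/\xi$ as the four known ones.

Several earlier works are closely related to ours.

- The correlator of Ref. [3] combines the conductivity correlations of Ref. [4] with the current conserving construction of Ref. [5]. The multiconnected wire studied in Ref. [3] has no loop, so the results for that device are unaffected.
- The nearest precedent for Eq. (4) is due to Chaltikian, Pryadko and Zhang [6]. For the spatially averaged Hall conductivity of a rectangle, they wrote the variance of the Středa term [7] as a second field derivative of a Diffuson determinant. We show that such a term enters the Landauer–Büttiker resistances, and find its weights for any network and any choice of contacts. Ref. [8] treats the different effect of a classical Hall angle on a two-probe conductance.
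- Networks of cavities have been analysed at first order in Refs. [9,10]. Circuit theory expresses first order corrections as determinants [11]; the ring treated there has two terminals, in which case Eq. (4) vanishes.
- Higher orders are known for a single cavity [12], a single coherent wire [13] and a homogeneous film [14]. We know of no second order result for a general network.

Section 2 introduces the classical quantities and the exact decomposition. Section 3 deals with weak localisation and Section 4 with correlations. Section 5 concludes, and the averages are carried out in the appendices.

## 2. Classical transport and scattering in networks

### 2.1. Potentials and loops

The network is connected, and each reservoir is attached to it by one wire. Let $u(x)$ be the classical potential for a unit current from $\alpha$ to $\beta$, and $v(x)$ the one for a unit current from $\mu$ to $\nu$. A prime denotes the derivative along a wire. The weights in Eq. (1) are $\partial\mathcal R^{\rm class}/\partial l_i=\xi\,u'v'$, evaluated on wire $i$. Current conservation gives

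$$
\int\mathrm dx\,u'f'=\int\mathrm dx\,v'f'=0 \tag{5}
$$

for any $f$ that is continuous at the vertices and zero at the reservoirs.

Choose a basis of oriented loops $\lambda$. Let $\chi_\lambda(x)=\pm1$ on the loop, according to the orientation of the wire, and $\chi_\lambda=0$ elsewhere. As $x$ goes round the loop, the point $(u,v)$ describes a polygon of signed area

$$
\mathcal A_\lambda=\oint_\lambda v\,\mathrm du=\frac12\sum_{(j\to k)\in\lambda}(v_ju_k-v_ku_j). \tag{6}
$$

We also need the Green function $P_0$ of $-\partial_x^2$ with one reservoir grounded and the others floating. The kernel $\partial_x\partial_yP_0$ is the orthogonal projector on gradients, whose complement is spanned by the $\chi_\lambda$. Hence

$$
\partial_x\partial_yP_0=\delta(x-y)-\Gamma(x,y),\qquad
\Gamma(x,y)=\sum_{\lambda,\lambda'}\chi_\lambda(x)\,(\mathcal L^{-1})_{\lambda\lambda'}\,\chi_{\lambda'}(y), \tag{7}
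$$

with $\mathcal L_{\lambda\lambda'}=\int\chi_\lambda\chi_{\lambda'}$.

### 2.2. Diffuson, Cooperon and spectral determinant

Consider two measurements, at fields $\mathcal B$ and $\tilde{\mathcal B}$, and two energies differing by $\omega$. A tilde always refers to the second measurement. The Diffuson (upper sign) and the Cooperon (lower sign) vanish at the reservoirs and solve

$$
(\gamma-D_x^2)P(x,y)=\delta(x-y),\qquad
\gamma=\frac1{L_\varphi^2}+\frac1{L^2_{(\mathcal B\mp\tilde{\mathcal B})/2}}-\frac{\mathrm i\omega}D . \tag{8}
$$

Here $D_x=\partial_x-\mathrm ie(A\mp\tilde A)$, $D$ is the diffusion constant, and $1/L_{\mathcal B}\propto\mathcal B$ accounts for the field inside the wires [3].

Let $\theta_{jk}$ be the integral of $e(A\mp\tilde A)$ along a wire and $\theta_\lambda$ its integral around a loop. Up to a factor independent of these phases, the determinant of $\gamma-D_x^2$ is that of a matrix indexed by the internal vertices [15]:

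$$
\mathcal M_{jj}=\sqrt\gamma\sum_{k\sim j}\coth\sqrt\gamma\,l_{jk},\qquad
\mathcal M_{jk}=-\frac{\sqrt\gamma\,\mathrm e^{\mathrm i\theta_{jk}}}{\sinh\sqrt\gamma\,l_{jk}}\quad(k\sim j).
$$

For each of the two propagators we define, at fixed $\gamma$,

$$
H_{\lambda\lambda'}=\frac{\partial^2\ln\det\mathcal M}{\partial\theta_\lambda\,\partial\theta_{\lambda'}},\qquad
\Pi(x,y)=\sum_{\lambda,\lambda'}\chi_\lambda(x)H_{\lambda\lambda'}\chi_{\lambda'}(y). \tag{9}
$$

### 2.3. Scattering model

As in Refs. [9,16], we represent a wire by a chain of chaotic cavities, called nodes. They are spaced by $\epsilon$ and joined by ideal bonds with $N$ channels, so that $\xi=N\epsilon$. A vertex of the network is a node with $m_k$ bonds.

For finite $L_\varphi$, each node also carries a voltage probe [17] with $1+N\epsilon^2/L_\varphi^2$ channels. The extra channel matters only at second order, where it fixes the definition of $L_\varphi$. Reservoirs and probes are both called terminals.

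Let $N_{ik}$ be the number of channels between node $i$ and a node or terminal $k$, and $N_i=\sum_kN_{ik}$. The nodes have independent scattering matrices $U_i$, drawn from the circular orthogonal ensemble, and $U=\bigoplus_iU_i$.

A matrix $J$ carries each outgoing channel of an internal bond to the corresponding incoming channel, and vanishes on the channels leading to terminals. At energy $E$ it adds the phase $E\epsilon^2/2D+e\int A\pm\epsilon/2L_{\mathcal B}$. Each sign occurs on half of the channels and is reversed with the direction of motion. The scattering matrix of the network is the terminal block of

$$
\mathcal G=(U^\dagger-J)^{-1}=U+UJU+\cdots .
$$

As usual in diagrammatic theory, we expand this series in $1/N$ term by term. We then let $\epsilon\to0$ in each coefficient. The small parameter is $\min(L_\varphi,\text{size})/\xi$.

### 2.4. An exact decomposition of the conductance matrix

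In this subsection $u$ and $v$ are any two potentials obeying Kirchhoff's law at the nodes. We define diagonal matrices in channel space. The matrix $\hat u$ equals $u_i$ on all channels of node $i$, and $a$ equals $u_k-u_i$ on those which lead from $i$ to $k$. The matrices $\hat v$ and $b$ are built from $v$ in the same way. Kirchhoff's law states that the traces over each node vanish:

$$
\mathrm{Tr}_i\,a=\mathrm{Tr}_i\,b=0. \tag{10}
$$

For every sample, the conductance matrix $G$ then satisfies

$$
\begin{gathered}
F(v,u)\equiv-\sum_{\eta,\zeta}v_\eta\,(G-G^{\rm class})_{\eta\zeta}\,u_\zeta=2\,\mathrm{Re}X+Y,\\
X=\mathrm{Tr}[a\hat vJ\mathcal G],\qquad Y=\mathrm{Tr}[b\,\mathcal G a\,\mathcal G^\dagger],
\end{gathered} \tag{11}
$$

where $\eta,\zeta$ run over the terminals.

To prove this, let $u_t$ and $v_t$ equal the terminal potentials on the terminal channels and zero elsewhere. By construction $u_t=\hat u+a-J\hat uJ^\dagger$ and $v_t=\hat v+b-J^\dagger\hat vJ$. The matrices $\hat u$ and $\hat v$ commute with $U$, while $\mathcal GU^\dagger=1+\mathcal GJ$ and $U^\dagger\mathcal G=1+J\mathcal G$. Therefore

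$$
\begin{aligned}
\mathcal Gu_t\mathcal G^\dagger&=\hat u+\mathcal GJ\hat u+\hat uJ^\dagger\mathcal G^\dagger+\mathcal Ga\mathcal G^\dagger,\\
\mathcal G^\dagger v_t\mathcal G&=\hat v+\hat vJ\mathcal G+\mathcal G^\dagger J^\dagger\hat v+\mathcal G^\dagger b\,\mathcal G .
\end{aligned}
$$

We use the first relation with $Jv_t=0$, and then the second with $\mathrm{Tr}[a\hat v]=0$. This gives

$$
\mathrm{Tr}[v_t\mathcal Gu_t\mathcal G^\dagger]=\mathrm{Tr}[v_t\hat u]+\mathrm{Tr}[a\,\mathcal G^\dagger v_t\mathcal G]=\mathrm{Tr}[v_t\hat u]+2\,\mathrm{Re}X+Y .
$$

The Landauer–Büttiker formula reads $v^{\rm T}Gu=\mathrm{Tr}[v_tu_t]-\mathrm{Tr}[v_t\mathcal Gu_t\mathcal G^\dagger]$, and Ohm's law reads $v^{\rm T}G^{\rm class}u=\mathrm{Tr}[v_t(u_t-\hat u)]$. Eq. (11) follows.

With the potentials of Section 2.1, $\mathcal R-\mathcal R^{\rm class}=F(v,u)$ to first order in $G-G^{\rm class}$.

## 3. Weak localisation

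### 3.1. Second order correction

In this section $\omega=0$ and $\tilde{\mathcal B}=\mathcal B$. We show in Appendix B that $\langle\mathcal R\rangle=\mathcal R^{\rm class}+\Delta_1\mathcal R+\Delta_2\mathcal R+\cdots$, where, for any network,

$$
\begin{aligned}
\xi\,\Delta_2\mathcal R={}&\int\mathrm dx\,u'(x)v'(x)\Big[w(x)-4\int\mathrm dy\,\Gamma(y,y)\,|P_c(x,y)|^2\Big]\\
&+\iint\mathrm dx\,\mathrm dy\,u'(x)\,v'(y)\,W(x,y).
\end{aligned} \tag{12}
$$

The function $w$ is given by Eq. (3), and

$$
W=\frac83\Pi_dP_d-2(\Pi_d-\Pi_c)P_0-\Gamma\,\big[6P_d^2+2|P_c|^2+4P_c(x,x)P_c(y,y)\big]. \tag{13}
$$

Omitted arguments are $(x,y)$. We note three properties.

- Without loops, $\Gamma=\Pi=0$ and we obtain Eq. (2). With loops, the second line of Eq. (12) couples the current in one wire to the potential drop in another.
- Changing the grounded reservoir adds to $P_0$ a function of $x$ and a function of $y$. These drop out because $\oint\mathrm du=\oint\mathrm dv=0$.
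- Individual diagrams mix Diffusons and Cooperons, but all mixed terms cancel in the sum. With loops, this cancellation requires the geometric term (4).

### 3.2. Two-terminal configurations

For a coherent wire of length $L=s\xi$, we have $P_d(x,x)=x(L-x)/L$, so that $\int P_d(x,x)^2=L^3/30$. Eq. (2) gives $\Delta_2\mathcal R=2s^3/9$ at zero field and $4s^3/45$ in a strong field.

The known expansions of the conductance [13] are

$$
\begin{aligned}
\langle g\rangle&=\tfrac1s-\tfrac13+\tfrac s{45},&\mathrm{var}\,g&=\tfrac2{15}&&\text{(zero field)},\\
\langle g\rangle&=\tfrac1s-\tfrac s{45},&\mathrm{var}\,g&=\tfrac1{15}&&\text{(strong field)}.
\end{aligned}
$$

The coefficient of $s^3$ in $\langle1/g\rangle$ is thus $\frac19-\frac1{45}+\frac2{15}=\frac29$ in the first case and $\frac1{45}+\frac1{15}=\frac4{45}$ in the second. Both agree with Eq. (2).

Two such wires in parallel, with leads of negligible length, test the terms containing $\Gamma$. Here $\Pi=0$, $|u'|=1/2\xi$, and within each wire $\Gamma=1/2L$ and $\iint P_d^2=L^4/90$. Eq. (12) gives $\frac12(20-2-4)s^3/90=7s^3/90$ at zero field and $\frac12(8-3)s^3/90=s^3/36$ in a strong field. Expanding $\langle1/(g_1+g_2)\rangle$ for two independent wires gives the same values.

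### 3.3. Four-terminal wire

The device of Ref. [3] is a wire of length $l_b$ with one current lead and one voltage lead at each end. Only the central wire has a nonzero weight. Take leads much longer than $L_\varphi$ and set $L_c^{-2}=L_\varphi^{-2}+L_{\mathcal B}^{-2}$.

For $l_b\gg L_\varphi$ we have $P_d(x,x)\simeq L_\varphi/2$ and $P_c(x,x)\simeq L_c/2$, and the vertices are negligible:

$$
\frac{\langle\mathcal R\rangle}{\mathcal R^{\rm class}}\simeq1+\frac{L_c}\xi+\frac{L_c^2}{\xi^2}+\frac{2L_\varphi^2}{3\xi^2}.
$$

For $l_b\ll L_c$ the propagators are uniform in the central wire, equal to $L_\varphi/4$ and $L_c/4$, and both vertices contribute:

$$
\frac{\langle\mathcal R\rangle}{\mathcal R^{\rm class}}\simeq1+\frac{L_c}{2\xi}+\frac{L_c^2}{2\xi^2}+\frac{L_\varphi^2}{6\xi^2}.
$$

## 4. Fluctuations and correlations

### 4.1. The complete correlator

At leading order the resistances are jointly Gaussian. Their correlator, derived in Appendix A, is

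$$
\begin{aligned}
\langle\delta\mathcal R\,\delta\tilde{\mathcal R}\rangle=\int\mathrm d\omega\,\delta_T(\omega)\Big\{
&4\iint(u'\tilde u')(x)\,(v'\tilde v')(y)\,|P_d(y,x)|^2\\
+{}&4\iint(u'\tilde v')(x)\,(v'\tilde u')(y)\,|P_c(y,x)|^2\\
+{}&2\iint(u'v')(x)\,(\tilde u'\tilde v')(y)\sum_{P=P_d,P_c}\mathrm{Re}\big[P(x,y)P(y,x)\big]\\
+{}&2\sum_{\lambda,\lambda'}\mathcal A_\lambda\tilde{\mathcal A}_{\lambda'}\,\mathrm{Re}\big[H^d_{\lambda\lambda'}-H^c_{\lambda\lambda'}\big]\Big\}.
\end{aligned} \tag{14}
$$

The even function $\delta_T$ is the convolution of two derivatives of the Fermi function. The first three lines are the four contributions of Ref. [3], and the last line is the geometric term. Conductance correlations are given by the same formula, with the potentials produced by imposed voltages.

- Exchanging current and voltage contacts reverses $\mathcal A_\lambda$, so the new term affects only the antisymmetric part of the resistance. Reversing one field exchanges $H^d$ and $H^c$, as the reciprocity relation [1] requires.
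- The areas vanish in a two-terminal measurement, where $u=v$. They also vanish in any part of the network attached to the rest at only two points, where $u$ and $v$ are affinely related.
- For the variance in a strong field at $T=0$, $H^d$ is positive definite, being a sum over closed walks of products of winding numbers with positive weights. The variance of Ref. [3] is then exact if all the areas vanish, and too small otherwise.
- By Eq. (A.3), the part of $2\,\mathrm{Re}X$ proportional to the areas equals $-2\pi\sum_\lambda\mathcal A_\lambda\,\partial\mathcal N/\partial\phi_\lambda$ in each sample. Here $\phi_\lambda=e\oint_\lambda A$, and $\mathcal N=-\pi^{-1}\mathrm{Im}\ln\det(1-JU)$ is the fluctuating part of the integrated density of states. This is the network analogue of the Středa term.

### 4.2. Three-terminal ring: a change of sign

Consider a coherent ring of three identical wires, each of conductance $g$, at $T=0$ and with time reversal symmetry broken. Each junction is connected to its reservoir by a conductance $g_0\gg g$. Let $T^{(1)}_{21}$ be the coefficient of $\mathrm e^{\mathrm i\phi}$ in the transmission from contact 1 to contact 2. Appendix C gives the following values, in units of $(g/g_0)^3$.

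| | Terms of Ref. [3] | Geometric term | Total | Direct calculation |
|---|---|---|---|---|
| $\langle T_{21}^{(1)}T_{21}^{(1)*}\rangle$ | $17/30$ | $1/2$ | $16/15$ | $16/15$ |
| $\langle T_{21}^{(1)}T_{12}^{(1)*}\rangle$ | $7/30$ | $-1/2$ | $-4/15$ | $-4/15$ |

The direct calculation uses only the first three moments of the transmission eigenvalues of a diffusive wire. It is independent of Eq. (11) and of the chain model. Without the geometric term, the second correlator has the wrong sign.

### 4.3. Four-terminal ring: dominance of the geometric term

Take a ring of perimeter $L$ with four equally spaced leads, much longer than $L_\varphi$ and numbered in cyclic order. We study $\mathcal R_{13,24}$ at $T=0$ as a function of the reduced flux $\phi$, neglecting the field inside the wires. Let $R=L/\xi$.

At the four junctions, $u=(R/8)(1,0,-1,0)$ and $v=(R/8)(0,1,0,-1)$, so that $|\mathcal A|=R^2/32$. The matrix $\mathcal M$ is circulant, and

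$$
\det\mathcal M\propto\cosh4\kappa-\cos\theta,\qquad
\cosh\kappa=\cosh\frac L{4L_\varphi}+\frac12\sinh\frac L{4L_\varphi}.
$$

Hence $H=2\sum_{n\ge1}nq^n\cos n\theta$, with $q=\mathrm e^{-4\kappa}$. Setting $\theta=\phi\mp\tilde\phi$, we obtain for any $L/L_\varphi$

$$
\langle\delta\mathcal R(\phi)\,\delta\mathcal R(\tilde\phi)\rangle^{\rm geom}=\frac{R^4}{128}\sum_{n\ge1}nq^n\sin n\phi\,\sin n\tilde\phi . \tag{15}
$$

Now let $L\gg L_\varphi$ at fixed $n$, so that $q\simeq(2/3)^4\mathrm e^{-L/L_\varphi}$. Propagation over a distance $d$ along the ring has amplitude $(L_\varphi/2)\mathrm e^{-d/L_\varphi}$, with a factor $2/3$ at each junction. The $n$ turns can be shared between $P(x,y)$ and $P(y,x)$ in $n$ ways. The coefficient of $\mathrm e^{\mathrm in\theta}$ in $|P|^2$ is therefore $nq^nL_\varphi^2/4$, except on a fraction $O(L_\varphi/L)$ of the integration domain.

Since $u'^2=v'^2=1/4\xi^2$ on the ring, the first line of Eq. (14) contributes $(R^4/8)(L_\varphi/L)^2\,nq^n\cos n(\phi-\tilde\phi)$. The second and third lines are smaller by a further factor $L_\varphi/L$, because $\oint u'v'\,\mathrm dx=0$.

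Writing the $n$-th harmonic of the resistance as $C_n\cos n\phi+S_n\sin n\phi$, we find

$$
\langle C_n^2\rangle\simeq\frac{R^4}8\Big(\frac{L_\varphi}L\Big)^2nq^n,\qquad
\langle S_n^2\rangle\simeq\Big(\frac L{4L_\varphi}\Big)^2\langle C_n^2\rangle . \tag{16}
$$

The known terms alone give $\langle S_n^2\rangle\simeq\langle C_n^2\rangle$, that is, oscillations with a random phase. Eq. (16) shows that the oscillations are parametrically larger and nearly odd in the flux.

At finite temperature, a closed path of duration $t$ enters the geometric term with the factor $(\pi Tt/\sinh\pi Tt)^2$, the Fourier transform of $\delta_T$. Eq. (16) thus requires $D/T\gg nLL_\varphi$.

## 5. Conclusion

The identity (11) expresses the quantum part of any conductance as two traces weighted by classical potentials. From it we have obtained the mean four-terminal resistance to second order, Eq. (12), and the complete leading order correlator, Eq. (14). The classical weights they involve are summarised below.

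| | Without loops | With loops |
|---|---|---|
| First order WL [3] | wire weights $\partial\mathcal R^{\rm class}/\partial l_i$ | wire weights |
| Second order WL | wire weights | also the loop kernels $\Gamma$ and $\Pi$ |
| Correlations | wire weights [3] | also the areas $\mathcal A_\lambda$ |

These results are perturbative and concern independent electrons without spin-orbit scattering. At finite $L_\varphi$, the second order coefficients are those of the voltage probe model and may differ for other dephasing mechanisms.

## Appendix A. Averages at leading order

### A.1. Power counting

For the circular orthogonal ensemble of size $M$, averages with unequal numbers of $U$ and $U^*$ vanish. The others are given by [18]

$$
\langle U_{p_1p_2}\cdots U_{p_{2n-1}p_{2n}}U^*_{q_1q_2}\cdots U^*_{q_{2n-1}q_{2n}}\rangle=\sum_{\pi\in S_{2n}}V_\pi\prod_k\delta_{p_k,q_{\pi(k)}} .
$$

The coefficients behave as follows.

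- If $\pi$ matches every $U$ with a single $U^*$, directly or after transposition, then $V_\pi=M^{-n}[1-n/M+O(M^{-2})]$.
- If it does so for all but two of them, then $V_\pi=-M^{-n-1}+O(M^{-n-2})$.
- Otherwise $V_\pi=O(M^{-n-2})$.

After expanding $\mathcal G$, each term of $X$, $X^*$ or $Y$ is a trace in which $U$ and $U^\dagger$ alternate with the *letters* $J,J^\dagger,a,b$. The factor $a\hat vJ$ in $X$ counts as a weighted $J$. The contractions tie the letters into cycles, and each cycle gives a trace of order at most $N$.

Both indices of $J$ belong to matrices $U$, both indices of $J^\dagger$ belong to matrices $U^\dagger$, and $a$ and $b$ have one index of each kind. Every cycle therefore contains as many $J$ as $J^\dagger$. A cycle of length one consists of $a$ or $b$, and vanishes by Eq. (10).

A product of traces with $n$ matrices $U$ has $2n$ letters. A contraction is therefore at most of order

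$$
\prod_{\rm cycles}N^{1-\text{length}/2}. \tag{A.1}
$$

At leading order all cycles have length two and every $U$ is matched with one $U^*$. The matching then propagates along the traces, so each trace is matched entirely, either with another trace or with itself. This is Wick's theorem for $X$ and $Y$. The mechanism is the one behind second order freeness of unitary matrices [19].

### A.2. Propagators

Two paths matched in the same direction give a factor $\mathrm{Tr}[J_{ij}\tilde J_{ij}^\dagger]$ for each step $j\to i$, and $1/N_i$ for each node. The sum over paths is $p^d=\Lambda_d^{-1}$, with

$$
(\Lambda_d)_{ij}=N_i\delta_{ij}-\mathrm{Tr}[J_{ij}\tilde J_{ij}^\dagger].
$$

The sum converges because it is dominated by the classical walk absorbed at the terminals. Paths matched in opposite directions give $p^c=\Lambda_c^{-1}$, where $\tilde J$ is replaced by its transpose. This amounts to reversing $\tilde{\mathcal B}$.

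With the phases of Section 2.3, $\Lambda\simeq N\epsilon^2(\gamma-D_x^2)$ as $\epsilon\to0$, so that

$$
p_{ij}\to\frac{P(x_i,x_j)}\xi,\qquad \sum_i\mathrm{Tr}_i(ab)\,f_i\to2\xi\int\mathrm dx\,u'v'f .
$$

Eliminating the nodes inside the wires turns $\det\Lambda$ into $\det\mathcal M$, up to a flux independent factor.

### A.3. Open paths

In a cycle of length two, $a$ and $b$ can only be paired with letters of type $a$ or $b$. Hence $X$ and $\tilde Y$ are uncorrelated. The only self-matching of $Y$ pairs $a$ with $b$. In a product $Y\tilde Y$, the letter $a$ can also be paired with $\tilde a$ or with $\tilde b$. Thus

$$
\begin{aligned}
\langle Y\rangle&=\sum_i\mathrm{Tr}_i(ab)\,p^c_{ii},\\
\langle\delta Y\delta\tilde Y\rangle&=\sum_{i,j}\Big[\mathrm{Tr}_i(a\tilde a)\,\mathrm{Tr}_j(b\tilde b)\,|p^d_{ji}|^2+\mathrm{Tr}_i(a\tilde b)\,\mathrm{Tr}_j(b\tilde a)\,|p^c_{ji}|^2\Big].
\end{aligned} \tag{A.2}
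$$

These give Eq. (1) and the first two lines of Eq. (14).

### A.4. Closed paths

The trace $X$ contains no $U^\dagger$, so $\langle X\rangle=\langle X\tilde X\rangle=0$ at all orders. Its contribution to the correlator is $2\,\mathrm{Re}\langle X\tilde X^*\rangle$.

The weighted letter may occupy any step of a closed walk. Writing $v_i=\frac12(v_i+v_j)+\frac12(v_i-v_j)$, the sum over its positions is

$$
\sum_{j\to i}(u_j-u_i)\,v_i=-\,n\cdot\mathcal A-Q,\qquad Q=\frac12\sum_{j\to i}(u_i-u_j)(v_i-v_j), \tag{A.3}
$$

where $n_\lambda$ are the winding numbers of the walk. Reversing the walk changes the sign of $n$ and preserves $Q$. Therefore

$$
\langle X\tilde X^*\rangle=\sum\mu_d\,(Q+n\cdot\mathcal A)(\tilde Q+n\cdot\tilde{\mathcal A})+\sum\mu_c\,(Q+n\cdot\mathcal A)(\tilde Q-n\cdot\tilde{\mathcal A}).
$$

The sums run over rooted closed walks, and $\mu$ is the weight of Section A.2 divided by the number of steps. In particular $\sum\mu=-\ln\det\Lambda+\text{const}$. There are three kinds of terms.

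- In $\sum\mu\,Q\tilde Q$, the two marked steps are joined by two propagators. The limit is $\iint(u'v')(x)P(x,y)P(y,x)(\tilde u'\tilde v')(y)$, coinciding marks being of order $\epsilon^2$. This gives the third line of Eq. (14).
- Reversing both the walk and $\omega$ conjugates $\mu$. The real parts of the terms linear in $n$ are thus odd in $\omega$, and vanish on integration with $\delta_T$.
- Since $\mu\propto\mathrm e^{\mathrm in\cdot\theta}$, we have $\sum\mu\,n_\lambda n_{\lambda'}=\partial_{\theta_\lambda}\partial_{\theta_{\lambda'}}\ln\det\Lambda\to H_{\lambda\lambda'}$. This gives the last line of Eq. (14).

## Appendix B. The mean resistance at second order

Ground one reservoir, and let $R_{\eta\zeta}$ be the inverse of $G^{\rm class}$ on the remaining terminals. Let $\psi_\eta$ be the classical potential equal to $1$ at terminal $\eta$ and $0$ at all others, probes included. Expanding $G^{-1}$ gives

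$$
\mathcal R=\mathcal R^{\rm class}+F(v,u)+\sum_{\eta,\zeta}F(v,\psi_\eta)\,R_{\eta\zeta}\,F(\psi_\zeta,u)+O(N^{-4}). \tag{B.1}
$$

We need $\langle Y\rangle$ at relative order $1/N$, and the quadratic term at leading order. We call $Z$ the *kernel* of a contribution $\xi^{-1}\iint u'(x)v'(y)Z(x,y)$, and abbreviate $\delta(x-y)$ by $\delta$.

### B.1. The linear term

By Eq. (A.1) and the values of $V_\pi$, relative order $1/N$ requires one of three things: two cycles of length three, one cycle of length four, or a subleading coefficient $V_\pi$.

We cut the path of $\mathcal G$ at the exceptional steps or nodes, and number the pieces in order. The path of $\mathcal G^\dagger$ is a rearrangement of these pieces, as in semiclassical theory [12]. A bar denotes a reversed piece, which gives $p^c$. The other pieces give $p^d$.

**(i) Two cycles of length three.** They contain the letters $(a,J,J^\dagger)$ and $(b,J,J^\dagger)$. The letter $a$ may be attached to either cut, and each cycle may be closed in two ways. Four of these eight choices leave a single connected path:

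$$
321,\qquad \bar12\bar3,\qquad 3\bar1\bar2,\qquad \bar2\bar31 .
$$

The cycle containing $a$ places two ends of pieces at a node $i$ and a third at a neighbour $k$. Its weight is $N_{ik}(u_k-u_i)$, times the phase that transports this third end to $i$. By Eq. (10), it acts on the third end as a finite difference, which becomes $2\xi\int\mathrm dx\,u'D_x$. The same holds for $b$.

In $321$ and $\bar12\bar3$ both derivatives act on piece 2. In the other two arrangements they act on the two reversed pieces and give complex conjugate results. The kernel is

$$
4\big[P_d^2+P_c(x,x)P_c(y,y)\big]\partial_x\partial_yP_d+8P_d\,\mathrm{Re}\big[D_xP_c(x,y)\,D_yP_c(y,x)\big]. \tag{B.2}
$$

The derivative $\partial_x\partial_yP_d$ includes its term $\delta$, which comes from coinciding bonds.

**(ii) One cycle containing $a,b,J,J^\dagger$.** There are eight arrangements of two pieces. Of these, $12$, $1\bar2$ and $\bar12$ contain a cycle of length one, and $\bar2\bar1$ is the leading term.

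In $21$ and $\bar1\bar2$, the letters $a$ and $b$ sit at opposite ends of a bond, giving $-N_{ik}(u_k-u_i)(v_k-v_i)$. In $2\bar1$ and $\bar21$ they sit at the same end, giving the opposite sign. The kernel is

$$
-2\,(P_d-P_c)^2\,\delta . \tag{B.3}
$$

**(iii) The letter $a$ paired with $b$.** These terms have the form $\sum_{i,k}\mathrm{Tr}_i(ab)\,|p^c_{ik}|^2\sigma_k$, and $\sigma_k$ has three parts.

- The correction $-n/M$ to $V_\pi$ gives $-1$.
- The arrangement $\bar32\bar1$ with a cycle $(J,J^\dagger,J,J^\dagger)$ on a bond $kl$ gives $\sum_lN_{kl}\,p^d_{ll}$.
- The same arrangement with a subleading $V_\pi$ at node $k$ gives $-N_k^{-3}\cdot N_k^2\cdot(N_k^2p^d_{kk}-N_k)$. The last two factors remove the passages through $k$ from the ends of the pieces, and account for piece 2 having at least one step.

Their sum is

$$
\sigma_k^{\rm lin}=\sum_lN_{kl}\,p^d_{ll}-N_k\,p^d_{kk}. \tag{B.4}
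$$

### B.2. The quadratic term

Let $p^0\to P_0/\xi$ be the Green function of the whole classical network, with only the chosen reservoir grounded. Block inversion of its Laplacian gives

$$
K_{ij}\equiv\sum_{\eta,\zeta}\psi_\eta(i)R_{\eta\zeta}\psi_\zeta(j)=p^0_{ij}-p^d_{ij},
$$

with $p^d=0$ on the terminals. We now apply Appendix A, including the product of the two means, and use $\oint v\,\mathrm d\psi=-\oint\psi\,\mathrm dv$.

In all terms but one, each gradient of $\psi$ multiplies a gradient of $u$ or $v$, which vanishes on the probe leads. These terms have the kernel

$$
\big[6P_d^2+2|P_c|^2+4P_c(x,x)P_c(y,y)\big]\,\partial_x\partial_y(P_0-P_d)-2(\Pi_d-\Pi_c)(P_0-P_d). \tag{B.5}
$$

The exception is the last term of Eq. (A.2), in which both $\psi$ enter the same trace. It has the form (iii), with

$$
\sigma_k^{\rm quad}=\sum_lN_{kl}(K_{kk}-2K_{kl}+K_{ll})=\sum_lN_{kl}\,\varrho_{kl}-2-\sigma_k^{\rm lin}.
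$$

Here $l$ includes the terminals, $\varrho_{kl}=p^0_{kk}-2p^0_{kl}+p^0_{ll}$ is the classical resistance between $k$ and $l$, and we have used $\Lambda_dp^d=1$.

By Eq. (7), $N_{kl}\varrho_{kl}=1-\epsilon\,\Gamma(y,y)$ for a bond at $y$. For a probe lead, $N_{kl}\varrho_{kl}=1$. The latter is cancelled by the extra channel of the probe, which changes $p^c_{ii}$ in Eq. (A.2) by $-\sum_k|p^c_{ik}|^2$.

The total $\sigma_k$ is therefore $m_k-2+O(\epsilon)$ at a vertex and $-2\epsilon\,\Gamma(y,y)$ inside a wire. This gives the vertex sum in Eq. (3) and the term $\Gamma(y,y)$ in Eq. (12).

### B.3. Reduction

Expanding $\mathrm{Tr}\ln(\gamma-D_x^2)$ to second order in the vector potential gives, for either propagator,

$$
\Pi=2P\,\delta+4\,\mathrm{Re}\big[D_xP(x,y)\,D_yP(y,x)\big]-\partial_x\partial_y|P|^2 . \tag{B.6}
$$

By Eq. (5), total derivatives in $x$ or $y$ may be dropped from a kernel. We denote the resulting equivalence by $\cong$. In particular,

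$$
P_d\,\partial_x\partial_y|P|^2\cong|P|^2\,\partial_x\partial_yP_d,\qquad
2P_d\,\partial_xP_d\,\partial_yP_d\cong-P_d^2\,\partial_x\partial_yP_d .
$$

Multiplying Eq. (B.6) by $P_d$, first for $P=P_d$ and then for $P=P_c$, we obtain

$$
\begin{aligned}
P_d^2\,\partial_x\partial_yP_d&\cong\tfrac23P_d^2\,\delta-\tfrac13\Pi_dP_d,\\
8P_d\,\mathrm{Re}\big[D_xP_c(x,y)\,D_yP_c(y,x)\big]&\cong2\Pi_cP_d-4P_dP_c\,\delta+2|P_c|^2\partial_x\partial_yP_d .
\end{aligned}
$$

We insert these relations and Eq. (7) into the sum of Eqs. (B.2), (B.3) and (B.5). The terms $\Pi_cP_d$ and $P_dP_c\,\delta$ cancel, as do all remaining terms containing $\partial_x\partial_yP_d$. What is left is $(\frac83P_d^2+4P_c^2)\,\delta+W$, which completes the derivation of Eq. (12).

## Appendix C. The three-terminal ring

### C.1. Application of Eq. (14)

For $T_{21}$, the potentials at the three junctions are $u=(1,0,0)$ and $v=(0,1,0)$ to leading order in $g/g_0$. They are exchanged for $T_{12}$. The areas are $\pm1/2$, with opposite signs in the two cases.

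Let the wires have length $l$, and add a constant potential $k_i^2$ on wire $i$. The coefficient of $\mathrm e^{\mathrm i\theta}$ in $-\ln\det\mathcal M$ is then

$$
\Big(\frac g{g_0}\Big)^3\prod_i\frac{k_il}{\sinh k_il},\qquad \frac z{\sinh z}=1-\frac{z^2}6+\frac{7z^4}{360}-\cdots .
$$

Second derivatives with respect to the $k_i^2$ give the first harmonic of $l^{-4}\int_{(i)}\int_{(j)}|P_d|^2$. In units of $(g/g_0)^3$, it equals $7/180$ for $i=j$ and $1/36$ for $i\ne j$.

The first and third lines of Eq. (14) thus give $4(\frac7{180}+\frac3{36})+2\cdot\frac7{180}=\frac{17}{30}$ for the variance, and $(4+2)\frac7{180}=\frac7{30}$ for the cross correlation. The last line gives $2\mathcal A\tilde{\mathcal A}=\pm\frac12$.

### C.2. Direct calculation

Let $r_i$ be the reflection matrix of junction $i$ seen from the ring. We take $g_0$ much larger than the number of channels of the wires. Then $r_i$ is small, with uncorrelated entries of variance $1/g_0$. Unitarity gives

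$$
T_{21}=\mathrm{Tr}\big[(1-r_2^\dagger r_2)\,\mathcal S_{21}\,(1-r_1r_1^\dagger)\,\mathcal S_{21}^\dagger\big],\qquad\mathcal S=S+SrS+\cdots,
$$

where $S$ collects the scattering matrices of the wires. In polar form, a wire has transmission blocks $\tau=V_1\sqrt{\mathcal T}V_2$ and $\tau'=V_3\sqrt{\mathcal T}V_4$, and reflection blocks $\rho=-V_3\sqrt{1-\mathcal T}\,V_2$ and $\rho'=V_1\sqrt{1-\mathcal T}\,V_4$. The $V_j$ are unitary. For a diffusive wire, $\langle\mathrm{Tr}\,\mathcal T^n\rangle/g=1,\ \frac23,\ \frac8{15}$ for $n=1,2,3$ [20].

At lowest order, a term of $T_{21}^{(1)}$ crosses each junction once, with either $r_i$ or $r_i^\dagger$. We label it by the set of junctions that carry $r_i$. There are five terms.

- The set $\{1,2,3\}$ has the factor $\tau\tau^\dagger\tau=V_1\mathcal T^{3/2}V_2$ on wire 12, and $\tau$ on the other two wires.
- The empty set has $\rho'^\dagger\tau\rho^\dagger=-V_4^\dagger\sqrt{\mathcal T}(1-\mathcal T)V_3^\dagger$ on wire 12, and $\tau'^\dagger$ on the other two.
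- The sets $\{1\}$, $\{2\}$ and $\{1,2\}$ each have singular values $\sqrt{\mathcal T(1-\mathcal T)}$ on two wires and $\sqrt{\mathcal T}$ on the third.

Terms with different sets are uncorrelated. In units of $(g/g_0)^3$, the variance is therefore

$$
\tfrac8{15}+\big(1-\tfrac43+\tfrac8{15}\big)+3\big(\tfrac13\big)^2=\tfrac{16}{15}.
$$

The five sets for $T^{(1)}_{12}$ are the complements of those above, so only $\{1,2,3\}$ and the empty set are common to both transmissions. In $T_{12}^{(1)}$ their factors on wire 12 are $\rho'\tau'^\dagger\rho=-V_1\sqrt{\mathcal T}(1-\mathcal T)V_2$ and $\tau'^\dagger\tau'\tau'^\dagger=V_4^\dagger\mathcal T^{3/2}V_3^\dagger$, respectively. The factors on the other wires are unchanged. The cross correlation is

$$
-\frac2g\,\big\langle\mathrm{Tr}\,\mathcal T^2(1-\mathcal T)\big\rangle=-2\big(\tfrac23-\tfrac8{15}\big)=-\tfrac4{15}.
$$

Both values agree with Eq. (14).
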